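\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bXp}{\mathbf{X}_{\mathrm{prim}}}
\newcommand{\Hd}{\mathbf{H}_{\delta}}
\newcommand{\Hcr}{\mathbf{H}_{\mathrm{cris}}}
\newcommand{\Fc}{F_{\mathrm{cris}}}
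\newcommand{\cO}{\mathcal{O}}
\newcommand{\OC}{\mathcal{O}_{\mathbf{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}

\title[Delta isocrystals of smooth proper schemes]{Delta Isocrystals and Crystalline Cohomology of smooth proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

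\begin{document}

\begin{abstract}
Pandit proved that the Borger--Saha delta isocrystal of an abelian scheme is the smallest sub-isocrystal of its first crystalline cohomology that contains the invariant differentials. We extend this theorem to every smooth proper formal scheme, every cohomological degree and every step of the Hodge filtration. The prime, the ramification and the perfect residue field are arbitrary. The abelian scheme is replaced by a syntomic cohomology functor, to which we apply the construction of Borger and Saha. For the usual syntomic cohomology of a given weight, and for the Brauer group, the answer involves an explicit truncation by slopes. We also obtain a rank formula in terms of inertia invariants and a theorem of the kernel, and we answer two questions of Pandit in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$, perfect residue field $k$ and a lift $\phi$ of the $q$-power Frobenius, as in section \ref{notation}. Let $X$ be a smooth proper formal scheme over $R$. By Berthelot--Ogus \cite{BO}, the space $\Hcr^l(X)_K\simeq \bH^l_{\dR}(X)_K$ carries both the Hodge filtration and a bijective $\phi$-semilinear Frobenius $\Fc$. For a subspace $U$ of an isocrystal, we write $\langle U\rangle$ for the smallest sub-isocrystal containing $U$. This article is concerned with three questions.
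\begin{itemize}
\item[(1)] Can $\langle \Fil^j\Hcr^l(X)_K\rangle$ be constructed from arithmetic jets, for all $X$, $l$ and $j$?
\item[(2)] What are the delta characters of the Brauer group, and of the cohomology groups that receive cycles of higher codimension?
\item[(3)] What determines the rank of the resulting isocrystals?
\end{itemize}
We answer (1) in Theorem \ref{intro-1} and (2) in Theorems \ref{intro-2}, \ref{intro-3} and \ref{symbols}. Question (3) is treated in Theorems \ref{intro-4} and \ref{intro-5}.

Delta characters of a commutative group scheme were introduced by Buium \cite{bui95} as arithmetic analogues of the Manin maps, and he related them to the characteristic polynomial of Frobenius in \cite{bui97}. Borger and Saha \cite{BS} used them to attach to an abelian scheme $A$ a module $\Hd(A)$, with a semilinear operator $\mff^*$ and a submodule $\bXp(A)$ of primitive characters. Pandit and Saha \cite{PS} proved that $\Hd(A)$ is finite free, and compared it with crystalline cohomology for elliptic curves over $\Z_p$. For $k=\FF_q$, Gurney, Pandit and Saha \cite{GPS} showed that $\mff^*$ is bijective on $\Hd(A)_K$ and that $\bXp(A)_K\simeq H^0(A,\Omega_A)_K$. Over the same base, Pandit \cite[Theorem 1.2, Corollary 1.4]{Pa} then proved
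\begin{equation}\label{pandit}
\Hd(A)_K\simeq\langle H^0(A,\Omega_A)_K\rangle\subset \Hcr^1(A)_K .
\end{equation}
Mishra and Saha \cite{MS} showed that the dimension of this space is the sum of the orders of the primitive characters. All of these results concern group schemes and cohomology of degree one.

Over function fields, the Manin map has a counterpart for cycles of higher codimension, obtained by applying a Picard--Fuchs operator to a normal function (cf.~\cite{dAMS}). This suggests replacing $A$ by a $p$-adic intermediate Jacobian, that is, by syntomic cohomology. The resulting functors are not representable in general. However, Borger and Saha define the lateral Frobenius $\mff$ at the level of rings, so their construction makes sense for any functor $G$ from flat complete $R$-algebras to abelian groups (section \ref{delta}). We test characters on algebras whose elements are separated by geometric points. For smooth group schemes this gives the usual $\Hd(G)$.

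\subsection{Main results}
For integers $m,s\geq 0$ and $i\geq 1$, consider the functor
$$
G_X^{m,i,s}(C)=H^{m+1}\Big(\fib\big(p^s-\varphi:\Fil^i\dR(X_C)\to \dR(X_C)\big)\Big),
$$
where $\dR$ is $p$-adic derived de Rham cohomology over $\Z_p$. For $s=i$ this is the syntomic cohomology of weight $i$ of Fontaine--Messing \cite{FM}, in its derived form (cf.~\cite[section 6]{AMMN}). The idea of allowing other polynomials in $\varphi$ is due to Besser \cite{Bes}.

\begin{theorem}\label{intro-1}
Let $X$ be a smooth proper formal scheme over $R$ of pure relative dimension $d$. Let $0\leq l\leq 2d$ and $0\leq j\leq d$, and put $G=G_X^{2d-l,\,d-j+1,\,d}$. There is a canonical injective $K$-linear map
$$\Phi:\Hd(G)_K\to \Hcr^l(X)_K\qquad\text{with}\qquad \Phi\circ\mff^*=\Fc\circ\Phi .$$
Its image is $\langle\Fil^j\Hcr^l(X)_K\rangle$, and it maps the image of $\bXp(G)_K$ onto $\Fil^j\Hcr^l(X)_K$.
\end{theorem}

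For $j=1$ the functor $G$ is syntomic cohomology of weight $d$. For $j=0$ the map $\Phi$ is bijective. The maps $\Phi$ are compatible as $j$ varies, so delta characters recover $\Hcr^l(X)_K$ with its Frobenius and its whole Hodge filtration.

Theorem \ref{intro-1} is deduced in section \ref{S3} from a computation for all $(m,i,s)$. Let $D$ be the rational crystalline cohomology of the special fiber in degree $m$, and let $D_{\leq s}$ be its part of slope at most $s$ for the $p$-power Frobenius. Put
\begin{equation}\label{LM}
L=(D_K/\Fil^i)^\vee\subset D_K^\vee,\qquad M=(D_{\leq s,K})^\vee,\qquad \bar L=\text{image of $L$ in $M$}.
\end{equation}
Let $F$ be the operator on $D_K^\vee$ and on $M$ defined by
\begin{equation}\label{defF}
(F\lambda)(q^{-s}\Fc x)=\phi(\lambda(x)).
\end{equation}

\begin{theorem}\label{intro-2}
Let $X$ be a smooth proper formal scheme over $R$ and let $G=G_X^{m,i,s}$. There is a canonical isomorphism
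$$\Phi:(\Hd(G)_K,\mff^*)\xrightarrow{\ \simeq\ }(\langle\bar L\rangle,F)$$
which maps the image of $\bXp(G)_K$ onto $\bar L$. For each $n\geq1$, it identifies the level $n$ part $\bH_n(G)_K$ with $F\bar L+\dots+F^n\bar L$. Moreover, $\Hd(G)$ modulo torsion is a finite free $R$-module.
\end{theorem}

The proof is in section \ref{S3}. It shows that delta characters of order at most $n$ correspond to the relations $\sum_{r=0}^nF^r\bar\lambda_r=0$ with $\lambda_r\in L$ (Theorem \ref{symbols}). These relations play the role of Picard--Fuchs equations. The truncation by slopes cannot be omitted (Remark \ref{truncation}).

In weight one the result can be stated without syntomic cohomology.

\begin{theorem}\label{intro-3}
The conclusions of Theorem \ref{intro-2}, with $i=s=1$, also hold for
\begin{itemize}
\item[(1)] the functor $C\mapsto H^m_{\et}(X_C,\Gm)$, for every $m$;
\item[(2)] a formal abelian scheme $A$ over $R$, where $X=A^\vee$ and $m=1$. In this case $M=\Hcr^1(A)_K$, $F=\Fc$ and $\bar L=H^0(A,\Omega_A)_K$.
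\end{itemize}
\end{theorem}

Part (2) with $k=\FF_q$ is \eqref{pandit}, which is not used in the proof. The next result concerns Buium's original setting.

\begin{theorem}\label{intro-4}
Assume that $R$ is unramified and $q=p$. Let $G=G_X^{m,i,i}$, let $\bV=H^m_{\et}(X_{\bC},\Q_p(i))$ be the cohomology of the geometric generic fiber, and let $I_K$ be the inertia group.
\begin{itemize}
\item[(1)] We have $\dim\Hd(G)_K=\dim D_{\leq i}-\dim \bV^{I_K}$.
\item[(2)] Let $k$ be algebraically closed, and let $y\in G(R)$ have trivial image in $\bH^{m+1}_{\dR}(X)_K$. Then every delta character vanishes on $y$ if and only if $y$ is torsion.
\end{itemize}
\end{theorem}

Part (2) is a version, in all degrees and weights, of Buium's theorem of the kernel \cite{bui95}. Over such a base, part (1) shows that an abelian scheme of dimension $g$ has delta rank $r_\delta(A):=\dim\Hd(A)_K$ equal to $2g-\dim (V_pA)^{I_K}$. For a K3 surface whose reduction has finite height $h$, the delta isocrystal of the Brauer functor has rank $22-h-\dim\bV^{I_K}$.

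Finally, we settle two questions raised in the introduction of \cite{Pa}. Recall that for $k=\FF_q$ an abelian scheme is called CL if the $q$-power Frobenius of its special fiber lifts to it. Pandit showed that $r_\delta(A)=2g$ when the module $\bX_1(A)$ of characters of order one is zero. He asked whether the converse holds, and whether $r_\delta(A)<2g$ forces a CL isogeny factor.

\begin{theorem}\label{intro-5}
Let $k=\FF_q$.
\begin{itemize}
\item[(1)] There is a principally polarized abelian surface $A$ over $R$ with $r_\delta(A)=4$ and $\bX_1(A)\neq 0$.
\item[(2)] For all $g<r<2g$ there is a principally polarized abelian scheme over $R$ of dimension $g$ and delta rank $r$ with no nonzero CL isogeny factor.
\end{itemize}
\end{theorem}

We do not determine the torsion of $\Hd(G)$ or the exact lattice in Theorem \ref{intro-2}, and we do not treat bad reduction.

\subsection{Organization of the paper}
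Section \ref{S0} sets up delta characters of functors and lists the results from $p$-adic cohomology that we use. In section \ref{S1} we compute the characters of the kernels $N^nG$ and attach a symbol to each delta character. In section \ref{S2} we relate the ghost maps to the crystalline Frobenius. Section \ref{S3} contains the proofs of Theorems \ref{intro-1} and \ref{intro-2}, and section \ref{S4} those of Theorems \ref{intro-3}, \ref{intro-4} and \ref{intro-5}.

\section{Notation}\label{notation}
The following notation is in force in all sections.
\begin{align*}
\fo&=\text{the ring of integers of a finite extension of $\Q_p$}\\
\pi,\ e,\ \FF_q&=\text{its uniformizer, ramification index and residue field; } q=p^f\\
k&=\text{a perfect field containing $\FF_q$}\\
R_0,\ \sigma&=\text{the $p$-typical Witt ring of $k$ and its Frobenius}\\
R,\ \phi&=\text{the ring $\fo\otimes_{\Z_q}R_0$ and its automorphism $1\otimes\sigma^f$}\\
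K_0,\ K&=\text{the fraction fields of $R_0$ and $R$}\\
\bC,\ \OC&=\text{a completed algebraic closure of $K$ and its ring of integers}\\
B^{\phi^r}&=\text{the $R$-algebra $B$, with structure map precomposed with $\phi^r$}\\
X,\ X_0&=\text{a smooth proper $\pi$-adic formal $R$-scheme and its special fiber}\\
D,\ \varphi&=\text{$H^m_{\mathrm{cris}}(X_0/R_0)[1/p]$ and its $\sigma$-semilinear Frobenius}\\
D_K,\ \Fc&=\text{$D\otimes_{K_0}K$ and the operator $\varphi^f\otimes\phi$}
\end{align*}
Subscripts $K$ and $\Q$ denote extension of scalars. The base ring of \cite{Pa} is the case $k=\FF_q$.

\section{Preliminaries}\label{S0}

\subsection{Test algebras}\label{test}
Let $\Alg$ be the category of $\pi$-adically complete, $\pi$-torsion free $R$-algebras. Let $\Alg^\circ$ be the full subcategory of those $B$ whose elements are separated by the $R$-algebra maps $B\to\OC$. It contains $\OC$ and the completions of smooth $R$-algebras. Since $\phi$ extends to an automorphism of $\OC$, the functor $B\mapsto B^\phi$ is an autoequivalence of $\Alg^\circ$.

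The ring $B_\infty=\OC\langle z^{1/p^\infty}\rangle$ also lies in $\Alg^\circ$. Its $\OC$-algebra maps to $\OC$ correspond to the elements $b\in\OC^\flat=\varprojlim_{x\mapsto x^p}\OC$, with $z\mapsto b^\sharp$. These maps separate elements, as one sees by scaling a series to have Gauss norm $1$ and reducing it modulo the maximal ideal of $\OC$. We fix $p^\flat\in \OC^\flat$ with $(p^\flat)^\sharp=p$. This defines $p^\alpha$ for $\alpha\in\Z[1/p]$.

\subsection{Witt vectors}
We follow \cite[sections 3 and 4]{BS}. For $B\in\Alg$ and $0\leq n\leq\infty$, let $W_n(B)$ be the $R$-algebra of $\pi$-typical Witt vectors of length $n+1$. It has ghost maps
$$w_r:W_n(B)\to B^{\phi^r},\qquad w_r(x)=x_0^{q^r}+\pi x_1^{q^{r-1}}+\dots+\pi^rx_r .$$
The ideal $\fa_n=\ker w_0$ is the image of the Verschiebung $V$. Put
$$\tW_n(B)=R\times_BW_n(B)=R\oplus\fa_n,$$
with projections $\epsilon$ to $R$ and $\iota$ to $W_n(B)$. We also write $w_r$ for $w_r\iota$. The Frobenius and the lateral Frobenius are $R$-algebra maps
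$$\phi:W_n(B)\to W_{n-1}(B^\phi),\qquad \mff:\tW_n(B)\to\tW_{n-1}(B^\phi),$$
and they satisfy
\begin{equation}\label{shift}
w_r\phi=w_{r+1}\quad(r\geq0),\qquad w_r\mff=w_{r+1}\quad(r\geq 1),\qquad \epsilon\mff=\epsilon .
\end{equation}
All these rings lie in $\Alg$. We need three elementary facts.
\begin{itemize}
\item[(W1)] $w_r\equiv w_0^{q^r}\bmod\pi$.
\item[(W2)] $\fa_n^2\subset\pi\fa_n$.
\item[(W3)] For finite $n$, the maps $W_n(B)\to\prod_{r=0}^nB^{\phi^r}$ and $\tW_n(B)\to R\times\prod_{r=1}^nB^{\phi^r}$ are injective with cokernel killed by a power of $\pi$. The same holds for $(\epsilon,\phi\iota):\tW_\infty(B)\to R\times W_\infty(B^\phi)$.
\end{itemize}
Indeed, (W2) follows from $V(x)V(y)=\pi V(xy)$. For (W3), the ghost equations with values in $\pi^nB$ can be solved successively with $x_r\in\pi^{n-r}B$, and the last assertion follows from $\phi V=\pi$.

\subsection{The delta isocrystal of a group functor}\label{delta}
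A \emph{group functor} is a functor $G$ from $\Alg$ to abelian groups. For $B\in\Alg^\circ$ put
$$J^nG(B)=G(W_n(B)),\qquad N^nG(B)=\ker\big(\epsilon:G(\tW_n(B))\to G(R)\big).$$
A \emph{character} of one of these functors is an additive natural transformation on $\Alg^\circ$ to $\hG:B\mapsto B$. It is determined by its values for $B=\OC$. The characters form torsion free $R$-modules $\bX_n(G)=\Hom(J^nG,\hG)$ and $\Hom(N^nG,\hG)$. Truncation of Witt vectors makes these into direct systems. The maps $\iota$, $\phi$, $\mff$ induce a linear map $\iota^*$ and $\phi$-semilinear maps $\phi^*$, $\mff^*$. As in \cite{BS}, define
$$\bH_n(G)=\frac{\Hom(N^nG,\hG)}{\iota^*\phi^*\bX_{n-1}(G)},\qquad \Hd(G)=\varinjlim\bH_n(G),\qquad \bXp(G)=\varinjlim\frac{\bX_n(G)}{\phi^*\bX_{n-1}(G)}.$$
By \eqref{shift} we have $\phi\iota\mff=\phi\phi\iota$, so $\mff^*$ acts on $\Hd(G)$. We filter $\Hd(G)$ by the image of $\iota^*:\bXp(G)\to\Hd(G)$. A delta character $\Theta\in\bX_n(G)$ is evaluated on $G(R)$ through the structure map $R\to W_n(R)$.

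If $G$ is a smooth commutative formal group scheme, then $J^nG$ and $N^nG$ are represented by the jet space and by the kernel of $J^nG\to G$. Both are smooth, so by Yoneda's lemma these definitions agree with those of \cite{BS}.

\subsection{Syntomic complexes}
All schemes and formal schemes are quasi-compact and separated. For an $\FF_p$-scheme $Z$, let $\bA(Z)$ be its derived crystalline cohomology. Let $\varphi$ be the endomorphism induced by the absolute Frobenius $\Fr$, and put $\bA_s(Z)=\fib(p^s-\varphi)$. For a flat $p$-adic formal scheme $Y$, let $\dR(Y)$ be its $p$-completed derived de Rham cohomology over $\Z_p$. Its Hodge filtration has graded pieces $R\Gamma(Y,(\wedge^j\bL_{Y/\Z_p})^\wedge_p)[-j]$. Both theories satisfy the K\"unneth formula, and there is a natural isomorphism of $E_\infty$-rings $\dR(Y)\simeq\bA(Y/p)$; see \cite{Bh} and \cite[section 6]{AMMN}. Put
$$\Syn^{i,s}(Y)=\fib\big(p^s-\varphi:\Fil^i\dR(Y)\to\dR(Y)\big).$$
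Fix $X$, $m$, $i$ and $s$. For $C\in\Alg$ set
$$\cS(C)=\Syn^{i,s}(X_C),\qquad \cA(C)=\bA_s(X_{C/p}),\qquad \cT(C)=\dR(X_C)/\Fil^i .$$
These fit into a natural exact triangle
\begin{equation}\label{triangle}
\cS(C)\to\cA(C)\xrightarrow{\can}\cT(C)\xrightarrow{\partial}\cS(C)[1].
\end{equation}
From now on $G=H^{m+1}\cS=G_X^{m,i,s}$ and $T=H^m\cT$. Thus $\partial:T\to G$ is a map of group functors.

Natural maps of complexes are morphisms in the stable $\infty$-category of functors with values in $\mathcal D(\Z_p)$. A \emph{map up to isogeny} is an element of the group of homotopy classes of natural maps, tensored with $\Q$. An \emph{isogeny} is a map that becomes invertible in this sense, and we use the same word for group functors. In particular, denominators are independent of the test algebra. For two perfect complexes over $R_0$ or $R$, a linear or semilinear map up to isogeny is the same as a graded map on rational cohomology.

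The next lemma is the usual Frobenius argument of \cite{BO}.

\begin{lemma}\label{nil}
Fix $a\geq0$. Let $\jmath:Z'\to Z$ be a closed immersion of $\FF_p$-schemes whose ideal is killed by $\Fr^a$, and write $\Fr^a_Z=\jmath\rho$. Then $\jmath^*$ and $\rho^*$ are isogenies between $\bA_s(Z)$ and $\bA_s(Z')$, naturally in $\jmath$.
\end{lemma}
\begin{proof}
The endomorphism $u=\Fr^*-p^s$ of $\bA_s$ vanishes when followed by $\bA_s\to\bA$, and also when preceded by $\bA[-1]\to\bA_s$. Hence $u^2=0$ and $\Fr^*$ is an isogeny. Both $\jmath\rho$ and $\rho\jmath$ are equal to $\Fr^a$.
\end{proof}

By (W2) the lemma gives isogenies, for all $n\leq\infty$,
\begin{equation}\label{Anil}
w_0:\cA(W_n(B))\to\cA(B),\qquad \epsilon:\cA(\tW_n(B))\to\cA(R).
\end{equation}

\subsection{Known results from $p$-adic cohomology}
Fix $a$ with $p^a\geq e$, and let $P=\bA(X_0)$. This is a perfect complex over $R_0$ with $H^m(P)_\Q=D$. We use the following results.
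\begin{itemize}
\item[(K1)] Let $\rho:X/p\to X_0$ be the map induced by $\Fr^a$, and let $\beta$ be the $\sigma^a$-semilinear map $P\xrightarrow{\rho^*}\dR(X)\to R\Gamma_{\dR}(X/R)$. Then $\beta\varphi^{-a}$ induces the Berthelot--Ogus isomorphism $D_K\simeq\bH^m_{\dR}(X)_K$ \cite[section 2]{BO}. We identify these spaces, so that $\beta=\varphi^a$ on $D$.
\item[(K2)] The Hodge--de Rham spectral sequence of the generic fiber of $X$ degenerates \cite[Corollary 1.8]{Sch}.
\item[(K3)] For $B=\OC$ or $B_\infty$, we have $(\bL_{B/\Z_p})^\wedge_p[1/p]\simeq B_K(1)[1]$ (cf.~\cite[section 4]{BMS2}). Also $\dR(\OC)=A_{\mathrm{cris}}$, and its projection to $\OC$ is Fontaine's map $\theta$ \cite{Bh}.
\item[(K4)] The Galois invariants of $\bC(j)$ are $K$ for $j=0$ and $0$ for $j\neq0$ \cite{Ta}.
\item[(K5)] Let $S$ be an $\FF_p$-algebra and put $\mathcal N^1=\fib(\bA(S)\to S)$. The crystalline first Chern class identifies $R\Gamma_{\et}(S,\Gm)^\wedge_p[-1]$ with the fiber of $\varphi/p-1:\mathcal N^1\to\bA(S)$. For $S$ quasiregular semiperfect, it is given on $H^0=T_p(S^\times)$ by $x\mapsto\log[x]$, up to a sign convention \cite[Theorems 7.1.1, 7.3.5 and 7.5.6]{BL}.
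\end{itemize}

\section{An explicit description of the characters of $N^nG$}\label{S1}

Let $L$ be as in \eqref{LM}. Passing to de Rham cohomology relative to $C$, an element $\lambda\in L$ gives a natural map up to isogeny
$$\ell_\lambda:\cT(C)\to\big(R\Gamma_{\dR}(X/R)/\Fil^i\big)\otimes_RC\xrightarrow{\lambda\otimes1}C[-m].$$
Here we have used (K2). We also write $\ell_\lambda$ for the induced map $T(C)_\Q\to C_K$.

\begin{lemma}\label{generic}
Let $C\subset C'$ be algebras in $\Alg$ with $p^NC'\subset C$. Then $T(C)_\Q\to T(C')_\Q$ is bijective.
\end{lemma}
\begin{proof}
We use the Hodge filtration and a finite affine cover of $X$. It is then enough to show that $(\wedge^j\bL_{S/\Z_p})^\wedge_p[1/p]$ does not change when a flat $\Z_p$-algebra $S$ is replaced by a flat overring $S'$ with $p^NS'\subset S$.

The $p$-completed Hochschild homology of $S$ over $\Z_p$ is computed by the cyclic bar complex, with terms $(S^{\otimes\nu})^\wedge_p$. After inverting $p$, these terms are the same for $S$ and $S'$. On the other hand, Hochschild homology has the natural Hochschild--Kostant--Rosenberg filtration. Its $j$-th step is $j$-connective and its $j$-th graded piece is $\wedge^j\bL_{S/\Z_p}[j]$. The second Adams operation preserves this filtration and acts on that piece by $2^j$. (For polynomial rings see \cite[section 4.5]{Lo}; the general case follows by left Kan extension.) So after completing and inverting $p$, the homology of $\wedge^j\bL_{S/\Z_p}[j]$ is naturally the $2^j$-eigenspace in Hochschild homology. The lemma follows.
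\end{proof}

\begin{lemma}\label{linear}
Every additive natural transformation $T(B)_\Q\to B_K$ on $\Alg^\circ$ is equal to $\ell_\lambda$ for a unique $\lambda\in L$.
\end{lemma}
\begin{proof}
Let $B$ be $\OC$ or $B_\infty$. The module $(\bL_{R/\Z_p})^\wedge_p=\Omega_{R/R_0}$ has finite length. Hence, after inverting $p$, we may compute Hodge truncated de Rham complexes relative to $R$. Put $\bB_j(B)=(\dR(B/R)/\Fil^j)_\Q$. By (K3) this is concentrated in degree $0$. Its graded pieces are $B_Kt^\nu$ for $0\leq\nu<j$, where $t$ generates $\Z_p(1)$. Let $\theta:\bB_j(B)\to B_K$ be the projection.

By (K2), the filtered complex $R\Gamma_{\dR}(X/R)_K$ is a direct sum of shifted filtered lines. The filtered K\"unneth formula therefore gives, naturally in $B$,
$$T(B)_\Q\simeq\bigoplus_h\bB_{i-h}(B).$$
Here $h$ runs over the Hodge jumps of $D_K$ that are smaller than $i$, with multiplicity. The maps $\ell_\lambda$ correspond bijectively to the $K$-linear combinations of the maps $\theta$ on the summands. So it suffices to prove that an additive map $\xi:\bB_j(B)\to B_K$, natural on these two rings, lies in $K\theta$.

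Write $g=\xi(zt^{j-1})=\sum_\alpha c_\alpha z^\alpha$. By naturality, $g(b)=\xi(b^\sharp t^{j-1})$ for $b\in\OC^\flat$. Additivity gives $g(p^\flat b)=pg(b)$, so $c_\alpha p^\alpha=pc_\alpha$ for all $\alpha$. Thus $g=cz$ for some $c\in\bC$, and $\xi(xt^{j-1})=cx$ for all $x\in\bC$. Now $\xi$ commutes with the Galois automorphisms of $\OC$. By (K4), $c\in K$ if $j=1$, and $c=0$ if $j>1$. In the second case $\xi$ also vanishes on $(B_\infty)_Kt^{j-1}$, because points separate elements. It then factors through $\bB_{j-1}$, and we conclude by induction on $j$.
\end{proof}

\subsection{Symbols}
Let $\cL=K\{\phi\}\otimes_KL$, where $\phi c=\phi(c)\phi$ for $c\in K$. Its elements are uniquely of the form $\Lambda=\sum_r\phi^r\lambda_r$ with $\lambda_r\in L$. Let $\cL_n$ be the subspace where $\lambda_r=0$ for $r>n$. For $\Lambda\in\cL_n$ put
$$\ell_\Lambda=\sum_{r=0}^n\ell_{\lambda_r}\circ w_r:\cT(W_n(B))\to B[-m],$$
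where the $r$-th term uses $\ell_{\lambda_r}$ for the algebra $B^{\phi^r}$. The map $\Lambda\mapsto\ell_\Lambda$ is $K$-linear.

\begin{proposition}\label{kernel}
Let $n$ be finite.
\begin{itemize}
\item[(1)] The map $\Lambda\mapsto\ell_\Lambda$ gives isomorphisms
$$\cL_n\simeq\Hom(J^nT,\hG)_K,\qquad \phi\cL_{n-1}\simeq\Hom(N^nT,\hG)_K.$$
\item[(2)] The map $\partial:N^nT\to N^nG$ is an isogeny. Hence $\Hom(N^nG,\hG)_K\simeq\phi\cL_{n-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The functor $T$ commutes with finite products. By (W3) and Lemma \ref{generic}, the ghost maps give
$$J^nT(B)_\Q\simeq\bigoplus_{r=0}^nT(B^{\phi^r})_\Q,\qquad N^nT(B)_\Q\simeq\bigoplus_{r=1}^nT(B^{\phi^r})_\Q .$$
Since $B\mapsto B^{\phi^r}$ is an autoequivalence, Lemma \ref{linear} applies to each summand. So every character is $\ell_\Lambda$ for a unique $\Lambda$. Conversely, each $\ell_\Lambda$ has bounded denominators by construction.

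(2) The map $\epsilon$ has a natural section. The long exact sequence of \eqref{triangle} for $\tW_n(B)$ therefore restricts to an exact sequence on the kernels of $\epsilon$. By \eqref{Anil}, the terms coming from $\cA$ are killed by a fixed power of $p$.
\end{proof}

Let $\Theta$ be an element of $\bX_n(G)_K$ or of $\Hom(N^nG,\hG)_K$. Its \emph{symbol} is the element $\Lambda$ of $\cL_n$, respectively of $\phi\cL_{n-1}$, with $\Theta\circ\partial=\ell_\Lambda$. The idea of describing a delta character by such an operator comes from the work of Buium and Buium--Simanca on group schemes \cite{bui97, BuSi}. By \eqref{shift}, and because $w_0\iota$ factors through $\epsilon$, the operators act on symbols by
\begin{equation}\label{rules}
\phi^*:\Lambda\mapsto\phi\Lambda,\qquad \mff^*:\Lambda\mapsto\phi\Lambda,\qquad \iota^*:\Lambda\mapsto\Lambda-\lambda_0 .
\end{equation}
Pullback along a truncation map does not change the symbol.

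\section{Ghost maps and the crystalline Frobenius}\label{S2}

In view of \eqref{triangle}, the obstruction to extending $\ell_\Lambda$ to a delta character is $\ell_\Lambda\circ\can$. We now compute it. For $\mu\in D_K^\vee$ define a natural map up to isogeny
$$\eta_\mu:\cA(C)\to\dR(X_C)\to R\Gamma_{\dR}(X/R)\otimes_RC\xrightarrow{\mu\otimes1}C[-m].$$
For $\lambda\in L$ we have $\eta_\lambda=\ell_\lambda\circ\can$.

We first express $\eta_\mu$ in terms of the special fiber. By the K\"unneth formula,
$$\cA'(C):=\bA_s(X_{C/\pi})=\fib\big(p^s-\varphi\otimes\varphi\ \text{ on }\ P\otimes_{R_0}\bA(C/\pi)\big).$$
By Lemma \ref{nil}, the map $\rho:X_{C/p}\to X_{C/\pi}$ induced by $\Fr^a$ gives an isogeny $\rho^*:\cA'(C)\to\cA(C)$. In the same way, $\Fr^a$ gives a map
$$\vartheta:\bA(C/\pi)\to\bA(C/p)=\dR(C)\to C.$$
It depends only on the ring $C$ and the ideal $\pi C$, so it is the same for $C$ and $C^\phi$. The composite
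$$P\otimes_{R_0}\bA(C/\pi)\xrightarrow{\rho^*}\dR(X_C)\to R\Gamma_{\dR}(X/R)\otimes_RC$$
is a map between pushouts of $E_\infty$-rings. By functoriality for the two projections of $X_C$, it is $\beta\otimes\vartheta$. Hence
\begin{equation}\label{eta}
\eta_\mu\circ\rho^*=(\mu\beta\otimes\vartheta)|_{\cA'(C)} .
\end{equation}

\begin{proposition}\label{ghost}
For $\mu\in D_K^\vee$ and $0\leq r\leq n$, we have
$$\eta_\mu\circ w_r=\eta_{F^r\mu}\circ w_0:\cA(W_n(B))\to B[-m]$$
as natural maps up to isogeny.
\end{proposition}
\begin{proof}
We may precompose with the isogeny $\rho^*$. By (W1), the map $\bA(W_n(B)/\pi)\to\bA(B/\pi)$ induced by $w_r$ is $\varphi^{fr}w_0$. The ring $R$ acts on $B^{\phi^r}$ through $\phi^r$. So by \eqref{eta} the left side becomes the restriction to $\cA'$ of
$$\big(\phi^r\mu\beta\otimes\vartheta\varphi^{fr}\big)\circ w_0 .$$
By \eqref{defF} and (K1), we have $\phi^r\mu\beta=q^{-sr}(F^r\mu)\beta\varphi^{fr}$ on $D$. Since $P$ is perfect, this is an equality of semilinear maps $P\to R[-m]$ up to isogeny. The displayed map is therefore
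$$q^{-sr}\big((F^r\mu)\beta\otimes\vartheta\big)\circ(\varphi\otimes\varphi)^{fr}\circ w_0 .$$
After restriction to $\cA'$, the map $\varphi\otimes\varphi$ is naturally homotopic to $p^s$. The factor $(\varphi\otimes\varphi)^{fr}$ thus cancels $q^{-sr}$, and \eqref{eta} gives the right side.
\end{proof}

For $\mu\in D_K^\vee$, let $\bar\mu$ be its image in $M$.

\begin{proposition}\label{slope}
Let $\mu\in D_K^\vee$.
\begin{itemize}
\item[(1)] If $\bar\mu=0$, then $\eta_\mu=0$ as a natural map up to isogeny.
\item[(2)] If $\bar\mu\neq0$, then $\eta_\mu:H^m\cA(\OC)_\Q\to\bC$ is nonzero.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\psi=p^{-s}\varphi$ on $D$. As $k$ is perfect, $D=D_{\leq s}\oplus D_{>s}$.

(1) Choose a $\psi$-stable lattice $Q\subset D_{>s}$ and an integer $N$ with $\psi^NQ\subset pQ$. Let $g:P\to Q[-m]$ be the map up to isogeny that induces the projection $D\to D_{>s}$. Then $g\varphi=p^s\psi g$, and $\mu\beta$ factors through $g$. By \eqref{eta}, it suffices to show that $g\otimes1$ vanishes on $\cA'(C)$. We have
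$$p^s(1-\psi\otimes\varphi)\circ(g\otimes1)=(g\otimes1)\circ(p^s-\varphi\otimes\varphi),$$
and the right side vanishes on $\cA'(C)$. The complex $Q\otimes\bA(C/\pi)$ is derived $p$-complete, and $(\psi\otimes\varphi)^N$ is divisible by $p$. So $1-\psi\otimes\varphi$ is an automorphism of it, which proves (1).

(2) We use the standard eigenvectors of Frobenius in $B^+_{\mathrm{cris}}=A_{\mathrm{cris}}[1/p]$ (cf.~\cite{FF}). An element $x\in(D\otimes_{K_0}B^+_{\mathrm{cris}})^{\varphi=p^s}$ lifts to the rational $H^m$ of the fiber of $p^s-\varphi\otimes\varphi$ on $P\otimes A_{\mathrm{cris}}$. The reduction $\OC/p\to\OC/\pi$ maps this fiber to $\cA'(\OC)$. The composite of $A_{\mathrm{cris}}\to\bA(\OC/\pi)$ with $\vartheta$ is $\theta\varphi^a$. So by \eqref{eta} and (K1), the image of $\eta_\mu$ contains
$$(\mu\otimes\theta)(\varphi^ax)=p^{as}(\mu\otimes\theta)(x).$$
It remains to find an $x$ for which this is nonzero.

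Extend scalars from $K_0$ to its completed maximal unramified extension, which lies in $B^+_{\mathrm{cris}}$, and extend $\mu$ linearly to $D\otimes\bC$. By the Dieudonn\'e--Manin theorem there is a vector $v$ with $\mu(v)\neq0$ such that either $\psi v=v$, or $\psi^hv=p^{-c}v$ for some integers $c,h>0$. In the first case take $x=v$. In the second case, for $b\in\OC^\flat$ put
$$y=\sum_{\nu\in\Z}p^{-c\nu}[p^\flat b]^{p^{h\nu}},\qquad x=\sum_{u=0}^{h-1}\psi^uv\otimes\varphi^uy .$$
The first series converges in $B^+_{\mathrm{cris}}$, since $c>0$ and $[p^\flat]$ has divided powers. We have $\varphi^hy=p^cy$, and hence $\varphi x=p^sx$. Now $(\mu\otimes\theta)(x)$ is the value at $b$ of
$$\sum_{u=0}^{h-1}\sum_{\nu\in\Z}\mu(\psi^uv)\,p^{-c\nu}(pz)^{p^{h\nu+u}}\in (B_\infty)_K .$$
The exponents are distinct and $\mu(v)\neq 0$, so this series is nonzero. By section \ref{test}, it has a nonzero value at some $b$.
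\end{proof}

\section{Frobenius compatibility between $\Hd(G)$ and crystalline cohomology}\label{S3}

Consider the $K$-linear map
$$\ev:\cL\to M,\qquad \sum_r\phi^r\lambda_r\mapsto\sum_rF^r\bar\lambda_r .$$
It satisfies $\ev(\phi\Lambda)=F\,\ev(\Lambda)$.

\begin{theorem}\label{symbols}
For $\Lambda\in\cL_n$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ is the symbol of an element of $\bX_n(G)_K$.
\item[(b)] $\ell_\Lambda\circ\can$ vanishes on $H^m\cA(W_n(\OC))$.
\item[(c)] $\ev(\Lambda)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\mu=\sum_rF^r\lambda_r\in D_K^\vee$, so that $\bar\mu=\ev(\Lambda)$. By Proposition \ref{ghost},
\begin{equation}\label{obstruction}
\ell_\Lambda\circ\can=\sum_r\eta_{\lambda_r}\circ w_r=\eta_\mu\circ w_0 .
\end{equation}
Since $\partial\circ\can=0$, (a) implies (b). By \eqref{Anil} and Proposition \ref{slope}(2), (b) implies (c).

Assume (c). By Proposition \ref{slope}(1), some multiple $p^N\ell_\Lambda$ is represented by a natural map $\cT(W_n(B))\to B[-m]$ whose composite with $\can$ is naturally null-homotopic. By \eqref{triangle}, this map factors through a natural map $\cS(W_n(B))[1]\to B[-m]$. Taking $H^m$ gives a character of $J^nG$ with symbol $p^N\Lambda$.
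\end{proof}

For example, take $X=\Spf R$, $m=0$ and $i=s=1$. The symbols are then generated by $\phi-q$, which is the symbol of Buium's character $\log(\phi(x)/x^q)$ of $\Gm$.

\begin{proof}[Proof of Theorem \ref{intro-2}]
By Proposition \ref{kernel}, Theorem \ref{symbols} and \eqref{rules}, taking symbols gives
$$\bH_n(G)_K\simeq\phi\cL_{n-1}\big/\phi(\cL_{n-1}\cap\ker\ev).$$
Since $F$ is injective, the denominator equals $\phi\cL_{n-1}\cap\ker\ev$. So $\ev$ identifies $\bH_n(G)_K$ with $F\bar L+\dots+F^n\bar L$. In the limit we get an injective map $\Phi:\Hd(G)_K\to M$, and $\Phi\mff^*=F\Phi$ by \eqref{rules}. The image of $\Phi$ is $F\langle\bar L\rangle$. This equals $\langle\bar L\rangle$, because $F$ is bijective and $M$ has finite dimension.

Let $\Theta$ be a delta character with symbol $\Lambda$. Then
$$\Phi(\iota^*\Theta)=\ev(\Lambda-\lambda_0)=-\bar\lambda_0\in\bar L .$$
Every $\lambda_0\in L$ is the constant term of an element of $\ker\ev$, since $\bar L\subset F\langle\bar L\rangle=\ev(\phi\cL)$. Hence $\Phi(\iota^*\bXp(G)_K)=\bar L$.

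It remains to show that the image of $\Hd(G)$ in $M$ is bounded. Let $x\in H^m\cA(W_\infty(\OC))_\Q$. By the last part of (W3) and Lemma \ref{generic}, there is an element $y\in N^\infty T(\OC)_\Q$ with $\phi\iota(y)=\phi(\can\,x)$. Thus $w_r(y)=w_r(\can\,x)$ for all $r\geq1$. After multiplying $x$ by a power of $p$, we may take $y$ in $N^\infty T(\OC)$. Let $n$ be arbitrary, let $y_n$ be the truncation of $y$, and let $\Psi\in\Hom(N^nG,\hG)$ have symbol $\Lambda$. By \eqref{obstruction},
$$\eta_{\Phi(\Psi)}(w_0x)=\ell_\Lambda(y_n)=\Psi(\partial y_n)\in\OC .$$
The left side makes sense because $\eta_\mu$ depends only on $\bar\mu$. By \eqref{Anil} and Proposition \ref{slope}(2), the $K$-linear maps $M\to\bC$ given by $\bar\mu\mapsto\eta_\mu(w_0x)$ have trivial common kernel. Finitely many of them, with each $x$ scaled as above, give an embedding $M\to\bC^N$. The image of $\Hd(G)$ lies in the preimage of $\OC^N$, which is a lattice in $M$.
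\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-1}]
Put $m=2d-l$, $i=d-j+1$ and $s=d$. Poincar\'e duality identifies $D_K^\vee$ with $\Hcr^l(X)_K$, and the pairing satisfies $(\Fc y,\Fc x)=q^d\phi((y,x))$. Hence $F=\Fc$. The slopes in degree $l$ are nonnegative, so those of $D$ are at most $d$, and $M=D_K^\vee$. The subspaces $\Fil^j$ and $\Fil^i$ are orthogonal because $i+j=d+1$. Their dimensions are complementary by (K2) and Serre duality. So $L=\Fil^j\Hcr^l(X)_K$, and Theorem \ref{intro-2} applies.

Finally, the maps $G_X^{m,i+1,s}\to G_X^{m,i,s}$ commute with $\partial$. Pullback along them therefore preserves symbols and commutes with $\Phi$, as asserted in the introduction.
\end{proof}

The formula of Mishra and Saha \cite{MS} extends to this setting.

\begin{corollary}\label{orders}
The symbols of the delta characters of $G$ form a free $K\{\phi\}$-module of rank $\dim L$. It has a basis whose orders add up to $\dim\Hd(G)_K$.
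\end{corollary}
\begin{proof}
Let $L_n$ be the space of $\lambda\in L$ with $F^n\bar\lambda\in\sum_{r<n}F^r\bar L$. These spaces increase with $n$ and exhaust $L$. Choose a basis $(\lambda_\nu)$ of $L$ adapted to them, and let $o_\nu$ be the least $n$ with $\lambda_\nu\in L_n$. For each $\nu$ choose an element of $\ker\ev$ with leading term $\phi^{o_\nu}\lambda_\nu$. Comparing leading terms shows that these elements form a basis of $\ker\ev$. Finally, $\dim\langle\bar L\rangle=\sum_{n\geq0}\dim L/L_n=\sum_\nu o_\nu$.
\end{proof}

\section{Comparison results and applications}\label{S4}

\subsection{The multiplicative group and abelian schemes}
Write $U(Y)=R\Gamma_{\et}(Y,\Gm)^\wedge_p[-1]$. The following form of the first Chern class is well known. We include the argument because we need it for non-smooth $Y$ and with uniform denominators.

\begin{lemma}\label{chern}
On flat $p$-adic formal schemes $Y$ there is a natural isogeny $c:U(Y)\to\Syn^{1,1}(Y)$ whose composite with $\exp(p^2\,\cdot\,):R\Gamma(Y,\cO)[-1]\to U(Y)$ is $p^2\partial$.
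\end{lemma}
\begin{proof}
By Zariski descent we may take $Y=\Spf S$. There are natural fiber sequences
$$U(S)\to U(S/p)\xrightarrow{b}1+pS,\qquad \Syn^{1,1}(S)\to\bA_1(S/p)\xrightarrow{\can}S .$$
By (K5), the Chern class $c_1:U(S/p)\to\bA_1(S/p)$ is an isogeny. So is $\log:1+pS\to S$. It suffices to show that $\can\circ c_1$ and $\log\circ b$ are naturally homotopic up to sign. We then take $c$ to be the induced map on fibers, with a suitable sign.

By (K5), the functor $S\mapsto U(S/p)$ is the $p$-completed left Kan extension of its restriction to polynomial rings. So we may restrict to flat quasisyntomic $S$. On the quasisyntomic site \cite[section 4]{BMS2}, the target $S\mapsto S$ is a sheaf with no higher cohomology. The source is locally concentrated in degree $0$, as one sees by splitting \'etale covers and adjoining $p$-power roots of units. Hence it is enough to compare the two maps on $T_p((S/p)^\times)$ for $S$ quasiregular semiperfectoid. Up to sign, they send $x$ to $\theta(\log[x])$ and to $\log(x^\sharp)$. These are equal because $\theta([x])=x^\sharp$.
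\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-3}]
(1) Let $\Gamma(C)=H^m_{\et}(X_C,\Gm)$ and $G=G_X^{m,1,1}$, so that $T(C)=H^m(X_C,\cO)$. Lemma \ref{chern} gives maps
$$T\xrightarrow{\partial'}\Gamma\xrightarrow{c}G,\qquad \partial'=\exp(p^2\,\cdot\,),\qquad c\,\partial'=p^2\partial .$$
They have two properties.
\begin{itemize}
\item[(i)] The map $\partial':N^nT\to N^n\Gamma$ is an isogeny. Indeed, the cone of $\exp(p^2\,\cdot\,)$ is $R\Gamma_{\et}(X_{C/p^2},\Gm)$. For $C=\tW_n(B)$, the kernel of $\epsilon$ on the sheaf of units of $X_{C/p^2}$ is killed by a fixed power of $p$, by (W2).
\item[(ii)] Every element of $\ker c$ has a nonzero multiple in $\bigcap_\nu p^\nu\Gamma(C)$. Indeed, a nonzero multiple of it vanishes in the cohomology of the $p$-completion of $R\Gamma_{\et}(X_C,\Gm)$.
\end{itemize}
Define the symbol of a character $\Theta$ of $J^n\Gamma$ or $N^n\Gamma$ by $\Theta\circ\partial'=p^2\ell_\Lambda$. By (i), Proposition \ref{kernel} holds for $\Gamma$. Pullback along $c$ preserves symbols, so every element of $\cL_n\cap\ker\ev$ is the symbol of an element of $\bX_n(\Gamma)_K$. Conversely, by (ii) every character of $J^n\Gamma$ vanishes on $\ker c$, and hence on the image of $\partial'\circ\can$. Its symbol thus satisfies condition (b) of Theorem \ref{symbols}. So that theorem holds for $\Gamma$. The proof of Theorem \ref{intro-2} now applies with $\partial'$ in place of $\partial$.

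(2) Let $X=A^\vee$ and $m=1$. The Poincar\'e bundle embeds $A(C)$ in the second summand of $\Gamma(C)=\Pic(C)\oplus\Pic_{X/R}(C)$, and $\Pic_{X/R}(C)/A(C)$ is torsion free. Line bundles in the image of $\partial'$ are trivial modulo $p$, so they lie in $A(C)$. Hence (i) and (ii) hold for $A$, and the same proof applies. The slopes of $D$ are at most $1$. Duality for abelian schemes \cite[section 5.1]{BBM} identifies $(M,F,L)$ with $(\Hcr^1(A)_K,\Fc,H^0(A,\Omega_A)_K)$.
\end{proof}

\begin{remark}
In case (2) we have $T(C)=\Lie A\otimes C$ and $\partial'=\exp_A(p^2\,\cdot\,)$. So $\Phi$ sends the character $\omega\circ\log_A\circ\, w_r$ of $N^nA$ to $\Fc^r\omega$, for $1\leq r\leq n$. When $k=\FF_q$, the Borger--Saha map is given by the same formula, by \cite[Theorem 1.2]{Pa} and its proof. The two maps therefore agree.
\end{remark}

\subsection{The rank and the kernel}

\begin{proof}[Proof of Theorem \ref{intro-4}]
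Here $K=K_0$ and $\Fc=\varphi$.

(1) By \cite[Theorem 1.1]{BMS1}, $\bV$ is crystalline with $D_{\mathrm{cris}}(\bV)=(D,p^{-i}\varphi,\Fil^{\bullet+i})$. In particular, $D$ is weakly admissible. The annihilator of $\langle\bar L\rangle$ in $D_{\leq i}$ is the largest sub-isocrystal $D'$ of $D_{\leq i}$ contained in $\Fil^i$. Its Hodge and Newton numbers satisfy
$$i\dim D'\leq t_H(D')\leq t_N(D')\leq i\dim D' .$$
So all slopes and all Hodge jumps of $D'$ equal $i$, and $D'$ is weakly admissible. Under Fontaine's functor \cite{Fo}, the subobjects of $D$ with all slopes and jumps equal to $i$ correspond to the unramified subrepresentations of $\bV$. Every such subobject lies in $D'$. Hence $D'=D_{\mathrm{cris}}(\bV^{I_K})$, and Theorem \ref{intro-2} gives the formula.

(2) Characters vanish on torsion elements. For the converse, note that $p^i-\varphi$ is surjective on $D$, since $k$ is algebraically closed. So $H^{m+1}\cA(R)_\Q$ injects into $\bH^{m+1}_{\dR}(X)_K$. By \eqref{triangle}, $y=\partial x$ in $G(R)_\Q$ for some $x\in T(R)_\Q=D/\Fil^i$. A character with symbol $\Lambda$ takes at $y$ the value
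$$\chi(\Lambda)=\sum_r\phi^r(\lambda_r(x)).$$
The map $\chi:\cL\to K$ is $K\{\phi\}$-linear. If all characters vanish on $y$, then by Theorem \ref{symbols} it factors through $\ev(\cL)=\langle\bar L\rangle$. Isocrystals over $k$ are semisimple, so it extends to a map of isocrystals $M\to K$. Such a map is evaluation at some $x'\in D$ with $\varphi x'=p^ix'$. We have $\lambda(x')=\lambda(x)$ for all $\lambda\in L$. Thus $x$ lies in the image of $\can$, and $\partial x=0$.
\end{proof}

\subsection{Two questions on abelian schemes}
Let $k=\FF_q$. Let $E_1,\dots,E_g$ be ordinary elliptic curves over $k$ with unit roots $\alpha_1,\dots,\alpha_g$. The first de Rham cohomology of the product of their canonical lifts has a symplectic basis $u_l,v_l$ with
$$\Fc u_l=\alpha_lu_l,\qquad \Fc v_l=(q/\alpha_l)v_l,$$
and the $v_l$ span its Hodge filtration. Let $\Sigma$ be a symmetric $g\times g$ matrix with entries in $p^2R$. By Grothendieck--Messing theory \cite{Me}, there is a principally polarized lift $A_\Sigma$ of $\prod E_l$ with the same isocrystal, whose space $\omega$ of invariant differentials is spanned by the vectors $v_l+\sum_j\Sigma_{jl}u_j$.

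A sub-isocrystal is the sum of its parts of slope $0$ and slope $1$. Put $\alpha=\mathrm{diag}(\alpha_l)$. Then Theorem \ref{intro-3} gives
\begin{equation}\label{rank}
r_\delta(A_\Sigma)=g+\dim\sum_{n\geq0}\alpha^n\Sigma K^g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{intro-5}]
(1) Let $E_2$ be the quadratic twist of $E_1$, so that $\alpha_2=-\alpha_1$. Put $\Sigma_{jl}=p^2/(\alpha_j\alpha_l-q)$. All entries of $\Sigma$ are nonzero and $\alpha_1\neq\alpha_2$, so \eqref{rank} gives $r_\delta(A_\Sigma)=4$. The element of $\omega$ with coordinates $x=(x_l)$ is mapped into $\omega$ by $\Fc$ if and only if $(\alpha\Sigma-q\Sigma\alpha^{-1})x=0$. This matrix has entries $p^2/\alpha_l$, so it has rank one. Hence $\cL_1\cap\ker\ev\neq0$, and $\bX_1(A_\Sigma)\neq0$ by Theorem \ref{symbols} for $A_\Sigma$.

(2) Take all $E_l$ equal to one curve $E$, with the same basis on each factor. Then $\alpha$ is a scalar. Choose a $g\times(r-g)$ matrix $Z$ over $R$ of rank $r-g$, such that the entries of its first column are linearly independent over the quadratic field $\Q(\alpha)$. Put $\Sigma=p^2ZZ^{t}$. It has rank $r-g$, so $r_\delta(A_\Sigma)=r$ by \eqref{rank}. Moreover, $\ker\Sigma=\ker Z^{t}$ contains no nonzero vector of $\Q(\alpha)^g$.

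Let $A'$ be a CL isogeny factor of $A_\Sigma$, and let $\omega'\subset\omega$ be its space of invariant differentials. Then $\omega'$ is stable under $\Fc$, and it meets the span of the $u_l$ trivially. So it lies in the span $K^g$ of the $v_l$, and therefore in $\omega\cap K^g=\ker\Sigma$. By counting dimensions, $\omega'$ is the whole slope one part of $\Hcr^1(A')_K$. It is thus the image in $K^g$ of an idempotent of $\mathrm{End}(E^g)_\Q=\mathrm{Mat}_g(\Q(\alpha))$, and it is spanned by vectors of $\Q(\alpha)^g$. Hence $\omega'=0$ and $A'=0$.
\end{proof}

\begin{remark}\label{truncation}
Take $g=1$ and $\Sigma\neq0$, and let $X=A_\Sigma\times A_\Sigma$. A generator of $H^0(X,\Omega^2_X)$ is a sum of three nonzero eigenvectors of $\Fc$, of slopes $0$, $1$ and $2$. So $\langle\Fil^2\Hcr^2(X)_K\rangle$ has dimension $3$. By Theorem \ref{intro-1}, it is the delta isocrystal of $G_X^{2,1,2}$. For $G_X^{2,1,1}$ and for the Brauer functor, the space $M$ is the quotient of $\Hcr^2(X)_K$ by its part of slope $0$. Their delta isocrystals therefore have dimension $2$.
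\end{remark}

\end{document}
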